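\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}
\newcommand{\prf}{{\slshape Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$\vspace{2ex}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\gothS}{{\mathfrak S}}
\newcommand{\vacuum}{{\mathbf 1}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

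\begin{document}
\title{Positivity and Non-vanishing in the Quantum Cohomology of Hilbert Schemes of Points on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the equivariant quantum cohomology ring of ${\rm Hilb}^n(\IA^2)$ has nonnegative structure constants in a rescaled Nakajima basis if the torus weights are positive and $q=-e^{i\phi}$ with $0\leq\phi<2\pi/n$. This arc is maximal. On its interior, the constant attached to three partitions of $n$ is strictly positive whenever they have at most $n+1$ parts altogether. It follows that every such triple has nonzero Gromov--Witten invariants in infinitely many degrees. We deduce similar statements for the exceptional curve classes on Hilbert schemes of projective surfaces.
\end{abstract}

\section*{Introduction}

The cohomology of the Hilbert scheme $X^{[n]}$ of $n$ points on a surface $X$ has a geometric basis, produced by Nakajima's operators \cite{Nakajima}. The Schubert basis of a flag variety has nonnegative structure constants, even in equivariant quantum cohomology \cite{Mihalcea}. This suggests the following problem:

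{\em Find the signs of the structure constants of $X^{[n]}$ in Nakajima's basis, and decide which of them vanish.}

The basic case is the plane $\IA^2$, on which a torus acts with tangent weights $t_1,t_2$. Here the basis is indexed by the partitions of $n$. Lehn \cite{Lehn} expressed multiplication by the boundary divisor through Nakajima's operators. Okounkov and Pandharipande \cite{OP} found the quantum version of his formula, which depends on a further parameter $q$ and determines the whole ring. But recovering a general product from it involves subtractions and divisions, after which neither signs nor zeros are visible.

For $t_1+t_2=0$ the structure constants count factorisations in the symmetric group (cf.\ Lehn and Sorger \cite{LS}), so their signs are known. To decide which of them vanish is the Hurwitz existence problem for covers of the sphere with three branch points, and here the evident numerical conditions are not sufficient \cite{EKS}. For $q=0$ and general weights, positivity is the content of two conjectures of Goulden and Jackson \cite{GJ} and of their refinement by Mozgovoy \cite{Mozgovoy}. Chapuy and Do\l{}ega \cite{CD} proved it for certain sums of structure constants. We know of no earlier positivity theorem for the quantum product of three arbitrary partitions with $t_1+t_2\neq0$.

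This paper treats the problem on an arc of the unit circle. Let $e_\mu$ be the Nakajima class of $\mu$, rescaled as in Section \ref{product}, and write
$$q=-e^{i\phi},\qquad e_\lambda\star e_\mu=\sum_\nu c^\nu_{\lambda\mu}(\phi)\,e_\nu .$$
Let $n\geq2$ and $t_1,t_2>0$. Our first result says that
\begin{equation}\label{first}
c^\nu_{\lambda\mu}(\phi)\geq0\qquad\mbox{for }0\leq\phi<2\pi/n,
\end{equation}
and that this fails on every larger interval. The second and main result says that
\begin{equation}\label{second}
c^\nu_{\lambda\mu}(\phi)>0\qquad\mbox{for }0<\phi<2\pi/n,\quad\mbox{if }\ \ell(\lambda)+\ell(\mu)+\ell(\nu)\leq n+1,
\end{equation}
where $\ell$ denotes the number of parts. There are no exceptional triples. For the remaining triples, Theorem \ref{support} reduces the question of vanishing to the existence of covers of genus zero.

We give two applications:

1. If $\ell(\lambda)+\ell(\mu)+\ell(\nu)\leq n+1$, the Gromov--Witten invariant $\langle e_\lambda,e_\mu,e_\nu\rangle_d$ is nonzero for infinitely many degrees $d$.

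2. The cup product on $(\IP^2)^{[n]}$, corrected by the curves contracted by the Hilbert--Chow morphism, has nonnegative structure constants on the same arc. The three-point functions are nonnegative on nef classes for every surface with nef tangent bundle, and on the reflected arc for every surface with nef cotangent bundle.

Our starting point is the crepant resolution theorem of Bryan and Graber \cite{BG}, which expands the quantum product at $q=-1$ in Hodge integrals over Hurwitz spaces. That the Taylor coefficients are nonnegative is a short deduction from their theorem and that of Fulton and Lazarsfeld \cite{FL}. The work lies in showing that no pole occurs before $2\pi/n$, for which we use the Perron--Frobenius theorem, and in (\ref{second}), which we reduce to Clifford's theorem on special divisors. The method stops short of the classical point $q=0$: we do not prove the conjectures of Goulden and Jackson.

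Section \ref{Preliminaries} fixes the notation and states the results that we quote. Section \ref{Positivity} proves (\ref{first}), Section \ref{Nonvanishing} proves (\ref{second}), and Section \ref{Applications} contains the applications.

\section{Preliminaries}\label{Preliminaries}

We work over $\IC$ and write $i=\sqrt{-1}$. The surface $X$ is either smooth and projective, or it is $\IA^2$. In both cases $t_1,t_2$ denote the Chern roots of $T_X$. For $\IA^2$ all cohomology is equivariant, and $\int_X1=1/t_1t_2$.

\subsection{The quantum product}\label{product}

Let $\qq_k(\alpha)$, $k>0$, be Nakajima's creation operators and $\vacuum$ the vacuum, with the conventions of \cite{Lehn}. Thus $\qq_k(1)\vacuum$ is the class of the locus of subschemes supported at a single point. For a partition $\mu$ and classes $\alpha=(\alpha_1,\ldots,\alpha_{\ell(\mu)})$ of even degree on $X$ put
$$\pp_k=\frac{i^{k-1}}{k}\,\qq_k,\qquad \pp_\mu(\alpha)=\prod_j\pp_{\mu_j}(\alpha_j)\cdot\vacuum .$$
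For $X=\IA^2$ we use the basis $e_\mu=\pp_\mu(1,\ldots,1)/|{\rm Aut}\,\mu|$. The class $e_{(1^n)}$ is the unit, and Nakajima's relations give
\begin{equation}\label{pairing}
\int_{X^{[n]}}e_\mu e_\nu=\frac{\delta_{\mu\nu}}{z_\mu\,(t_1t_2)^{\ell(\mu)}},\qquad z_\mu=|{\rm Aut}\,\mu|\prod_j\mu_j .
\end{equation}

A general fibre of the Hilbert--Chow morphism on the boundary divisor is a rational curve. Let $\langle a,b,c\rangle_d$ be the genus zero Gromov--Witten invariant of $X^{[n]}$ in $d$ times its class. The product $\star$ is defined by
$$\int_{X^{[n]}}(a\star b)\,c=\langle a,b,c\rangle:=\sum_{d\geq0}\langle a,b,c\rangle_d\,q^d .$$
For $X=\IA^2$ this is the full small quantum product, and
\begin{equation}\label{constants}
c^\nu_{\lambda\mu}=z_\nu\,(t_1t_2)^{\ell(\nu)}\langle e_\lambda,e_\mu,e_\nu\rangle .
\end{equation}

Let $\tau=(2,1^{n-2})$. Define integers $m_\mu^\nu$ by $K_\tau K_\mu=\sum_\nu m^\nu_\mu K_\nu$, where $K_\mu$ is the sum of all permutations of cycle type $\mu$ in $\gothS_n$. Then $m^\nu_\mu$ is positive if $\nu$ arises from $\mu$ by joining two parts or by cutting one part in two, and is zero otherwise. In our basis, the quantum version of Lehn's formula \cite[Theorem 1]{OP} reads:

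\begin{theorem}[Okounkov, Pandharipande]\label{OPtheorem}--- For $X=\IA^2$ and $q=-e^{i\phi}$,
$$e_\tau\star e_\mu=\sum_{\ell(\nu)<\ell(\mu)}m^\nu_\mu e_\nu+t_1t_2\sum_{\ell(\nu)>\ell(\mu)}m^\nu_\mu e_\nu+(t_1+t_2)\sum_jw_{\mu_j}(\phi)\,e_\mu,$$
where
$$w_k(\phi)=\frac k2\Big(\cot\frac\phi2-k\cot\frac{k\phi}2\Big).$$
\end{theorem}

\subsection{Hurwitz spaces and the Hodge bundle}\label{hurwitz}

The {\em excess} of three partitions $\lambda,\mu,\nu$ of $n\geq1$ is the integer
$$\eps=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).$$
For $r\geq0$ let $H_r=H_r(\lambda,\mu,\nu)$ be the stack of smooth connected covers $f:C\to\IP^1$ of degree $n$ of the following kind. The points over $0$, $1$ and $\infty$ are numbered, and their multiplicities are the parts of $\lambda$, $\mu$ and $\nu$. The remaining ramification consists of $r$ numbered simple ramification points $p_1,\ldots,p_r$ with distinct images $x_1,\ldots,x_r$. The $x_j$ are \'etale coordinates on $H_r$, and the genus $g$ of $C$ is given by
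\begin{equation}\label{RH}
2g=\eps+r .
\end{equation}
Let $\Hbar_r$ be the compactification by admissible covers \cite{HM}. It carries the Hodge bundle $\IE$ of rank $g$, with fibre $H^0(C,\omega_C)$.

We need the following facts. They are stated in the literature for families over smooth projective varieties. They apply here after pulling back to such a variety which is generically finite over $\Hbar_r$ and in which the boundary has normal crossings.

\begin{enumerate}
\item[(H1)] $\IE$ is nef (Griffiths \cite{Griffiths}, Fujita \cite{Fujita}). Hence every Schur polynomial of degree $r$ in its Chern classes has nonnegative integral over $\Hbar_r$ (Fulton and Lazarsfeld \cite{FL}, see \cite[Theorem 8.2.1]{Laz}).
\item[(H2)] $c(\IE)c(\IE^\vee)=1$ (Mumford \cite{Mumford2}).
\item[(H3)] For a tangent vector $\xi$ to $H_r$ let $\theta(\xi):H^0(C,\omega_C)\to H^1(C,\ko_C)$ be the derivative of the period map. The curvature $\Theta$ of the Hodge metric satisfies $(\Theta(\xi,\bar\xi)\eta,\eta)=\|\theta(\xi)\eta\|^2$ (Griffiths \cite{Griffiths}).
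\item[(H4)] Every Chern number of $\IE$ on $\Hbar_r$ is the integral over $H_r$ of the corresponding polynomial in the Chern forms of the Hodge metric (Mumford \cite{Mumford1}, Koll\'ar \cite[\S5]{Kollar}).
\item[(H5)] Under Serre duality, $\theta(\partial/\partial x_j)$ is a nonzero multiple of the bilinear form $(\eta,\eta')\mapsto{\rm Res}_{p_j}(\eta\eta'/df)$ (Rauch \cite{Rauch}).
\end{enumerate}

\begin{definition}--- Let $\Lambda(t)=\sum_{k=0}^gc_k(\IE)\,t^{g-k}$, and put
$$F_{\lambda\mu\nu}(\phi)=\sum_{r\geq0}\frac{\phi^r}{r!}\,I_r(t_1,t_2),\qquad I_r(t_1,t_2)=\int_{\Hbar_r}\Lambda(t_1)\Lambda(t_2).$$
\end{definition}

By (\ref{RH}), $I_r$ is a symmetric homogeneous polynomial of degree $\eps$, and it vanishes unless $r\equiv\eps\bmod2$. In particular $F_{\lambda\mu\nu}=0$ if $\eps<0$. If $\eps=0$ the integrand is $c_g(\IE)^2$, which is zero for $g>0$ by (H2). In this case $F_{\lambda\mu\nu}$ is a constant, namely the weighted number of covers of genus zero with branch data $\lambda,\mu,\nu$.

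\subsection{The expansion at $q=-1$}

A {\em splitting} of $(\lambda,\mu,\nu)$ is a partition of the set of all their numbered parts into blocks $B$, such that in each block the parts from $\lambda$, those from $\mu$ and those from $\nu$ have the same sum. Each block is again a triple of partitions, so it has an excess $\eps_B$ and a series $F_B$. If cohomology classes of $X$ are attached to the parts, let $\delta_B$ be the product of those in $B$.

\begin{theorem}[Bryan, Graber; Cheong; Nesterov]\label{CRC}--- The three-point functions of $X^{[n]}$ are rational in $q$ and regular at $q=-1$. Their expansion at $q=-e^{i\phi}$ is
\begin{equation}\label{expansion}
\langle\pp_\lambda(\alpha),\pp_\mu(\beta),\pp_\nu(\gamma)\rangle=\sum_{\rm splittings}\ \prod_B\int_X\delta_B\,F_B(\phi).
\end{equation}
\end{theorem}

For $\IA^2$ this is proved in \cite{BG}, using \cite{BP} and \cite{OP}. For toric surfaces it is due to Cheong \cite{Cheong}, and for all projective surfaces to Nesterov \cite{Nesterov}; see also Li and Qin \cite{LQ}. The projective case is used only in Section \ref{projective}.

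These papers phrase the result as an equality with invariants of the orbifold $[X^n/\gothS_n]$, so we indicate the translation. The class $(-1)^{n-\ell(\mu)}\pp_\mu(\alpha)$ corresponds to the class in the twisted sector of $\mu$ with numbered cycles and insertions $\alpha_j$. The coefficient of $\phi^r/r!$ is the degree zero invariant with $r$ further insertions of the sector of $\tau$. Its moduli space parametrises possibly disconnected admissible covers together with a point of $X$ for each component, and the virtual class is the product of the Euler classes of $\IE^\vee\boxtimes T_X$ over the components. Replacing $\IE^\vee$ by $\IE$ costs a sign $(-1)^r$, which by (\ref{RH}) cancels the signs of the three classes. The components define a splitting, and summing over the distributions of the $r$ simple branch points among them gives the product of the $F_B$. The sign of $\phi$ can be checked for $n=2$: there $I_1=(t_1+t_2)/4$ for the triple $((2),(2),(2))$, in agreement with $w_2=\tan(\phi/2)$.

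For $X=\IA^2$, formulae (\ref{constants}) and (\ref{expansion}) give
\begin{equation}\label{cformula}
c^\nu_{\lambda\mu}(\phi)=\frac{\prod_j\nu_j}{|{\rm Aut}\,\lambda|\,|{\rm Aut}\,\mu|}\sum_{\rm splittings}(t_1t_2)^{\ell(\nu)-\#{\rm blocks}}\prod_BF_B(\phi).
\end{equation}
Every block contains a part of $\nu$, so this is a homogeneous polynomial in $t_1,t_2$. By interpolation in $t_1,t_2$, each of its coefficients is a rational function of $q$.

\section{Positivity}\label{Positivity}

In this section and the next, $X=\IA^2$ and $n\geq2$. For $a\geq b\geq0$ let
$$s_{a,b}=t_1^at_2^b+t_1^{a-1}t_2^{b+1}+\ldots+t_1^bt_2^a$$
be the Schur polynomial. We call a power series in $\phi$ {\em positive} if each of its coefficients is a nonnegative linear combination of the $s_{a,b}$. Sums and products of positive series are positive.

\begin{theorem}\label{positivity}--- Let $\lambda,\mu,\nu$ be partitions of $n$.
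\begin{enumerate}
\item The series $F_{\lambda\mu\nu}$ and $c^\nu_{\lambda\mu}$ are positive.
\item They converge for $|\phi|<2\pi/n$.
\end{enumerate}
In particular, for $t_1,t_2>0$ all structure constants are nonnegative and nondecreasing on $[0,2\pi/n)$. On every larger interval one of them takes negative values.
\end{theorem}

\prf Ad 1: The coefficient of $t_1^at_2^b$ in $\Lambda(t_1)\Lambda(t_2)$ is $c_{g-a}c_{g-b}$, where $c_k=c_k(\IE)$. Therefore
\begin{equation}\label{schur}
I_r=\sum_{\substack{a\geq b\geq0\\ a+b=\eps}}s_{a,b}\int_{\Hbar_r}\big(c_{g-b}\,c_{g-a}-c_{g-b+1}\,c_{g-a-1}\big).
\end{equation}
Each integrand is zero or a Schur polynomial of $\IE$. So $F_{\lambda\mu\nu}$ is positive by (H1). As $t_1t_2=s_{1,1}$, formula (\ref{cformula}) shows that $c^\nu_{\lambda\mu}$ is positive.

Ad 2: By part 1 it suffices to prove convergence for $t_1=t_2=1$. A positive multiple of $F_{\lambda\mu\nu}$ is then one of the summands in (\ref{cformula}), so it suffices to treat the structure constants. Let $\rho>0$ be the least radius of convergence among the $c^\nu_{\lambda\mu}$ for the given $n$, and suppose that $\rho<2\pi/n$. By Pringsheim's theorem one of these series is singular at $\phi=\rho$. Being meromorphic, it is unbounded on $[0,\rho)$.

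For $0\leq\phi<2\pi/n$ let $M(\phi)$ be the real matrix given by the formula of Theorem \ref{OPtheorem}. It depends continuously on $\phi$. Its diagonal entries are nonnegative, because $x\cot x$ decreases on $(0,\pi)$. Its other entries are the $m^\nu_\mu$. Since any two partitions are connected by cuts and joins, $M(\phi)$ is irreducible. By the Perron--Frobenius theorem its spectral radius is a simple eigenvalue, and the corresponding left eigenvector is a linear form $\chi_\phi$ with $\chi_\phi(e_\mu)>0$ for all $\mu$. Normalise it by $\chi_\phi(1)=1$. As the eigenvalue is simple, $\chi_\phi$ is continuous on $[0,2\pi/n)$.

For $0\leq\phi<\rho$ the structure constants define a commutative algebra, in which $M(\phi)$ is multiplication by $e_\tau$. For any element $a$, the linear form $\chi_\phi(a\star\,\cdot\,)$ lies in the same left eigenspace of $M(\phi)$ as $\chi_\phi$. It is therefore a multiple of $\chi_\phi$, and evaluation at $1$ shows that the factor is $\chi_\phi(a)$. Thus
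$$\chi_\phi(e_\lambda)\chi_\phi(e_\mu)=\sum_\nu c^\nu_{\lambda\mu}(\phi)\,\chi_\phi(e_\nu).$$
All summands are nonnegative, so that
$$c^\nu_{\lambda\mu}(\phi)\leq\frac{\chi_\phi(e_\lambda)\chi_\phi(e_\mu)}{\chi_\phi(e_\nu)} .$$
The right hand side is bounded on $[0,\rho]$, which is a contradiction.

Finally, $c^{(n)}_{\tau,(n)}=(t_1+t_2)w_n(\phi)$ is negative just below $0$ and just above $2\pi/n$.\qed

\section{Non-vanishing}\label{Nonvanishing}

Positivity rules out cancellation in (\ref{cformula}). It remains to decide when a single series $F_{\lambda\mu\nu}$ is zero. For $\eps\leq0$ this was discussed in Section \ref{hurwitz}.

\begin{theorem}\label{main}--- Let $(\lambda,\mu,\nu)$ have excess $\eps\geq1$. Then for all sufficiently large $r\equiv\eps\bmod2$ and all $t_1,t_2>0$ one has $I_r(t_1,t_2)>0$.
\end{theorem}

Call a splitting {\em admissible} if each of its blocks either has positive excess, or has excess zero and is the branch datum of a cover $\IP^1\to\IP^1$. From (\ref{cformula}) and Theorems \ref{positivity} and \ref{main} we get:

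\begin{theorem}\label{support}--- Let $t_1,t_2>0$ and $0<\phi<2\pi/n$. Then $c^\nu_{\lambda\mu}(\phi)>0$ if $(\lambda,\mu,\nu)$ has an admissible splitting. Otherwise $c^\nu_{\lambda\mu}$ vanishes identically in $q,t_1,t_2$.\qed
\end{theorem}

The splitting with a single block gives (\ref{second}). We prove Theorem \ref{main} in three steps: we reduce it to a condition on one curve, rephrase this condition as a system of inequalities, and construct a curve that satisfies them.

\subsection{A curvature criterion}

Let $f:C\to\IP^1$ be a point of $H_r$. Choose a local coordinate at each $p_j$, and let $L\subset\IC^r$ be the image of the evaluation map
$$H^0(C,\omega_C)\longrightarrow\IC^r,\qquad\eta\mapsto(\eta(p_1),\ldots,\eta(p_r)).$$
Vectors in $\IC^r$ will be multiplied coordinatewise.

\begin{lemma}\label{criterion}--- Suppose that for some point of $H_r$ there are $x,y\in L$ with $xL+yL=\IC^r$. Then $I_r(t_1,t_2)>0$ for all $t_1,t_2>0$.
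\end{lemma}

\prf Since $I_r$ is a nonnegative combination of the $s_{a,b}$, it suffices to show that $I_r(1,1)>0$. Let $\Omega$ be $i/2\pi$ times the curvature matrix of $\IE\oplus\IE$ in a unitary frame. By (H2) and (H4),
$$I_r(1,1)=\int_{\Hbar_r}c(\IE)^2=\int_{\Hbar_r}c(\IE^\vee\oplus\IE^\vee)^{-1}=\int_{H_r}\det(1-\Omega)^{-1}.$$
Fix a point of $H_r$. For a vector $z=(\eta_1,\eta_2)$ in the fibre of $\IE\oplus\IE$ let $\Omega_z$ be the $(1,1)$-form $(\Omega z,z)$. The entries of $\Omega$ commute with each other and are nilpotent. Hence the Gaussian integral formula applies:
$$\det(1-\Omega)^{-1}=\int\exp(\Omega_z)\,d\gamma(z),$$
where $\gamma$ is the standard complex Gaussian measure on the fibre. The component of top degree is thus the average of $\Omega_z^r/r!$.

By (H3), $\Omega_z$ corresponds to a positive multiple of the semidefinite hermitian form
$$\xi\mapsto\|\theta(\xi)\eta_1\|^2+\|\theta(\xi)\eta_2\|^2 .$$
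So $\Omega_z^r\geq0$ everywhere, and by continuity it suffices to find one point and one $z$ at which this form is definite.

Take the given point, and let $\eta_1,\eta_2$ be lifts of $x,y$. Since $df$ has a simple zero at $p_j$, (H5) says that $\theta(\partial/\partial x_j)$ is the form $\kappa_j\,\eta(p_j)\eta'(p_j)$ for some $\kappa_j\neq0$. If $\xi=\sum a_j\,\partial/\partial x_j$ satisfies $\theta(\xi)\eta_1=\theta(\xi)\eta_2=0$, then the vector $(\kappa_ja_j)_j$ annihilates $xL+yL=\IC^r$. Hence $\xi=0$.\qed

\subsection{Coordinatewise products}

For a subspace $L\subset\IC^r$ and a subset $S\subset\{1,\ldots,r\}$ let $L_S$ be the projection of $L$ to $\IC^S$. The next lemma is a special case of a theorem of Bernstein \cite{Bernstein} on Hadamard products of linear spaces. We include a direct proof.

\begin{lemma}\label{hadamard}--- If $|S|<2\dim L_S$ for all nonempty $S$, then $xL+yL=\IC^r$ for general $x,y\in L$.
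\end{lemma}

\prf We use induction on $r$, the case $r=0$ being trivial. So assume that the conclusion holds for $L_S$ for all proper subsets $S$, and suppose that it fails for $L$.

The hypothesis for $|S|=1$ shows that general $x,y\in L$ have no zero coordinates. Dividing by $xy$, we find a nonzero vector $b$ that annihilates $x^{-1}L+y^{-1}L$. No such vector has a zero coordinate, since otherwise the conclusion would fail for $L_S$, where $S$ is its support. Hence the annihilator is a line, that is,
\begin{equation}\label{corank}
\dim(x^{-1}L+y^{-1}L)=r-1,
\end{equation}
and near a general point we may choose $b$ as a holomorphic function of $(x,y)$.

Let $u\in x^{-1}L\cap y^{-1}L$, say $u=l/x=l'/y$ with $l,l'\in L$. Keeping $l$, $l'$ and $y$ fixed, differentiate the identities
$$\sum_jb_jl_j/x_j=0,\qquad\sum_jb_jl'_j/y_j=0$$
with respect to $x$ in a direction $m\in L$. If $\dot b$ denotes the derivative of $b$, we get
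$$\sum_j\dot b_ju_j=\sum_jb_ju_j\,m_j/x_j,\qquad\sum_j\dot b_ju_j=0 .$$
As $m$ is arbitrary, $bu$ annihilates $x^{-1}L$. By symmetry it annihilates $y^{-1}L$ as well, and so it is a multiple of $b$. Since $b$ has no zero coordinates, $u$ is a multiple of $(1,\ldots,1)$. This vector does lie in both spaces, so their intersection has dimension one. Now (\ref{corank}) gives $r=2\dim L$, contrary to the hypothesis.\qed

\subsection{Special divisors, completion of the proof}

Assume that $\eps\geq1$. Then each of $\lambda,\mu,\nu$ has a part $\geq2$, since a partition with $n$ parts would force $\eps\leq0$. For a cover $f:C\to\IP^1$ in $H_r$ write the ramification divisor as $P+R$, where $P=p_1+\ldots+p_r$ and $R$ lies over $\{0,1,\infty\}$. Put
$$N=f^*T_{\IP^1}(-R)\cong\omega_C^{-1}(P).$$

\begin{lemma}\label{goodcover}--- For all sufficiently large $r\equiv\eps\bmod2$ there is a cover in $H_r$ with $H^0(C,N)=0$.
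\end{lemma}

\prf Choose permutations of types $\lambda,\mu,\nu$, and write the inverse of their product as a product of transpositions which generate $\gothS_n$. By Riemann's existence theorem this defines a cover $f':C'\to\IP^1$ in $H_{r'}$ for some $r'\equiv\eps\bmod2$. Let $N'$ be its line bundle.

By a {\em pair} we mean two distinct points of $C'$ in the same unramified fibre of $f'$. The fibres of $N'$ at the two points of a pair are canonically identified. Suppose that a section of $N'$ takes equal values on all pairs outside finitely many fibres. Then it is the pull-back of a rational vector field on $\IP^1$. This field is regular, because its pull-back is. It vanishes at $0$, $1$ and $\infty$, because $R$ meets each of these three fibres. Hence it is zero.

Since $H^0(C',N')$ is finite-dimensional, we can therefore choose $k$ pairs in distinct fibres such that only the zero section takes equal values on all of them. Here $k$ may be any sufficiently large integer. Identify the two points of each pair. The result is a nodal curve $C_0$ with a finite map $f_0$ to $\IP^1$, and
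$$H^0(C_0,f_0^*T_{\IP^1}(-R))=0.$$

Over a small disc with coordinate $z$, the two sheets through a node have the equation $w^2=z^2$. Replace them by $w^2=z^2-s$. For small $s$ this does not change the cover near the boundary of the disc, so we obtain a flat family of covers $f_s:C_s\to\IP^1$. For $s\neq0$ the curve $C_s$ is smooth and connected, and each node has been replaced by two simple branch points. Thus $f_s$ lies in $H_{r'+2k}$. The divisor $R$ stays away from the nodes, so the bundles $f_s^*T_{\IP^1}(-R)$ form a line bundle on the family. The lemma follows by semicontinuity.\qed

{\slshape Proof of Theorem \ref{main}}. Take $r$ so large that Lemma \ref{goodcover} applies and $g\geq n$, and let $f:C\to\IP^1$ be a cover with $H^0(C,N)=0$. By Lemmas \ref{criterion} and \ref{hadamard} it suffices to prove that
\begin{equation}\label{goal}
|S|<2\dim L_S
\end{equation}
for every nonempty subset $S$ of $\{p_1,\ldots,p_r\}$. We regard $S$ as a reduced divisor. By Riemann--Roch,
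$$\dim L_S=g-h^0(\omega_C(-S))=|S|-\big(h^0(\ko_C(S))-1\big).$$
If $S$ is nonspecial, then $\dim L_S=g$, and (\ref{goal}) holds because
$$|S|\leq r=2g-\eps<2g.$$
If $S$ is special, Clifford's theorem gives $h^0(\ko_C(S))-1\leq|S|/2$, and (\ref{goal}) says that this inequality is strict. Equality can occur in only two cases.

In the first case $S$ is a canonical divisor. Then $N\cong\ko_C(P-S)$ has a nonzero section, contrary to the choice of $C$.

In the second case $C$ is hyperelliptic and $S$ is a sum of fibres of the double cover $h:C\to\IP^1$. Since $S$ is reduced, $h(p_j)=h(p_k)$ for some $j\neq k$. But $f(p_j)\neq f(p_k)$, so $f$ does not factor through $h$. Hence $(f,h)$ maps $C$ birationally onto a curve of bidegree $(n,2)$ in $\IP^1\times\IP^1$. This gives $g\leq n-1$, contrary to the choice of $r$.\qed

\section{Applications}\label{Applications}

\subsection{Gromov--Witten invariants of $(\IA^2)^{[n]}$}

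Although the theorems above concern a neighbourhood of $q=-1$, they have a consequence for the expansion at $q=0$.

\begin{theorem}\label{GW}--- If $(\lambda,\mu,\nu)$ has an admissible splitting with a block of positive excess, then $\langle e_\lambda,e_\mu,e_\nu\rangle_d\neq0$ for infinitely many $d$. Otherwise these invariants vanish for all $d>0$. The first case occurs whenever $\ell(\lambda)+\ell(\mu)+\ell(\nu)\leq n+1$.
\end{theorem}

\prf Let $\Phi(q)=\langle e_\lambda,e_\mu,e_\nu\rangle$. In the second case all nonzero summands of (\ref{cformula}) are independent of $\phi$, so $\Phi$ is constant. In the first case $\Phi$ is not constant, by Theorems \ref{positivity} and \ref{main}.

For every splitting one has $\sum_B\eps_B\equiv\eps\bmod2$. So only powers $\phi^r$ with $r\equiv\eps\bmod2$ occur in (\ref{cformula}), which means that $\Phi(1/q)=(-1)^\eps\Phi(q)$. A polynomial in $q$ with this symmetry is constant. Hence in the first case $\Phi$ is not a polynomial.\qed

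\begin{example}--- Let $n=3$, $a=e_{(2,1)}$ and $b=e_{(3)}$, and put $\sigma=t_1+t_2$ and $p=t_1t_2$. Theorem \ref{OPtheorem} gives
$$a\star a=3p+\sigma w_2\,a+3b,\qquad a\star b=2p\,a+\sigma w_3\,b.$$
Associativity then yields
$$b\star b=2p^2+\tfrac23\,p\,\sigma w_3\,a+\Big(p+\tfrac13\,\sigma^2w_3(w_3-w_2)\Big)b .$$
The coefficient of $a$ belongs to a triple of excess $1$. It vanishes at $\phi=0$ and is positive for $0<\phi<2\pi/3$. The coefficient of $b$ belongs to a triple of excess $2$ and shows the first of the subtractions mentioned in the introduction.\qed
\end{example}

\subsection{Projective surfaces}\label{projective}

Now let $X$ be projective, and write $c_1,c_2$ for the Chern classes of $T_X$. Only blocks of excess $0$, $1$ or $2$ contribute to (\ref{expansion}). Those of excess $0$ contribute nonnegative constants.

\begin{proposition}\label{universal}--- Let $B$ be a triple of partitions of $m$. Then
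$$F_B=f_B(\phi)\,c_1\quad\mbox{if }\eps_B=1,\qquad F_B=f_B(\phi)\,c_1^2+h_B\,c_2\quad\mbox{if }\eps_B=2 .$$
Here $h_B\geq0$ is the weighted number of covers of genus one with branch datum $B$. The series $f_B$ does not depend on $X$, and it is strictly positive and strictly increasing on $(0,2\pi/m)$.
\end{proposition}

\prf For $\eps_B=1$ this follows directly from Theorems \ref{positivity} and \ref{main}. For $\eps_B=2$ the integrand of $I_r$ is
$$(t_1+t_2)^2\,c_g(\IE)c_{g-2}(\IE)+t_1t_2\,\big(c_{g-1}(\IE)^2-2c_g(\IE)c_{g-2}(\IE)\big).$$
By (H2) the second summand vanishes unless $g=1$, that is, unless $r=0$, and then it gives $h_B$. So for $r>0$ the polynomial $I_r$ is a multiple of $(t_1+t_2)^2$, and the same two theorems apply.\qed

Thus none of the universal quantum corrections permitted by dimension is zero.

\begin{theorem}\label{nef}--- Suppose that each of the classes $\alpha_j,\beta_j,\gamma_j$ is $1$, a nef divisor, or the class of a point. If $T_X$ is nef, then
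$$\langle\pp_\lambda(\alpha),\pp_\mu(\beta),\pp_\nu(\gamma)\rangle\geq0\qquad\mbox{for }0\leq\phi<2\pi/n .$$
If $\Omega_X$ is nef, the same holds for $-2\pi/n<\phi\leq0$.
\end{theorem}

\prf Each block is a triple of partitions of some $m\leq n$, so all series in (\ref{expansion}) converge for $|\phi|<2\pi/n$. If $T_X$ is nef, then $c_1$ is nef and $c_1^2,c_2\geq0$. By Proposition \ref{universal} every factor $\int_X\delta_BF_B$ is then nonnegative for $\phi\geq0$. If $\Omega_X$ is nef, then $-c_1$ is nef and again $c_1^2,c_2\geq0$. Since $f_B$ is odd for $\eps_B=1$ and even for $\eps_B=2$, every factor is nonnegative for $\phi\leq0$.\qed

\begin{corollary}--- Let $h$ be the class of a line in $\IP^2$. In the basis of $H^*((\IP^2)^{[n]};\IC)$ given by the monomials in the $\pp_k(1)$, $\pp_k(h)$ and $\pp_k(h^2)$, all structure constants of $\star$ are nonnegative for $0\leq\phi<2\pi/n$.
\end{corollary}

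\prf By Nakajima's relations, the dual basis consists of positive multiples of the monomials obtained by exchanging $1$ and $h^2$. So each structure constant is a positive multiple of a three-point function covered by Theorem \ref{nef}.\qed

\begin{remark}--- The cup product is the limit of $\star$ for $\phi\to i\infty$. On the imaginary axis the terms of the series above alternate in sign, which is why our arguments say nothing about the signs at $q=0$.
\end{remark}

\end{document}
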